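\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\slice}{\mathrm{sl}_q}
\newcommand{\qKL}{q_{\mathrm{KL}}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}

\title{On pointwise lower bounds for self-similar measures\\ and the dimension of every slice of Okamoto's functions}
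\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shmerkin's theorem bounds from above the mass that an exponentially separated self-similar measure gives to an arbitrary ball. In this paper we prove a matching bound from below. Our first theorem states that, on any compact set which the iterated function system covers twice, every ball of radius $r$ has mass at least $r^{1+o(1)}$ if and only if the entropy of the weights is at least the Lyapunov exponent.

Our second theorem applies this to the graphs $K_q$ of Okamoto's functions. Let $q$ be smaller than the Komornik--Loreti constant, and either rational or outside a set of dimension zero. Then every horizontal slice of $K_q$ is a single point or has Hausdorff dimension exactly $\log_3(4/q-1)$. For the functions of Bourbaki and Perkins, only the lowest and highest slices are single points. Finally, for the same bases, we prove that every number with more than one base $q$ expansion has $(2/q)^{n+o(n)}$ prefixes of length $n$, has a normal expansion, and is a point where the Bernoulli convolution has local dimension $1$.
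\end{abstract}

\section{Introduction}

By Marstrand's slicing theorem \cite{Marstrand}, a typical line through a planar set of dimension $s>1$ meets it in a set of dimension $s-1$. For sets with dynamical structure one hopes to replace `typical' by `every'. There are two ways in which a slice can be exceptional: it can be too large or too small. For many self-similar and self-affine sets the first possibility is excluded by a theorem of Shmerkin, which we now recall. This paper concerns the second.

Let $\Phi=\{f_i(x)=r_ix+t_i\}_{i\in\A}$ be an iterated function system (IFS) on $\R$, where $\A$ is finite and $0<|r_i|<1$. For a word $u=i_1\ldots i_n$ write $f_u=f_{i_1}\circ\cdots\circ f_{i_n}$ and $f_u(x)=r_ux+t_u$. Following Hochman \cite{Hochman}, we call $\Phi$ \textit{exponentially separated} if there is $c_0\in(0,1)$ such that, for infinitely many $n$,
\begin{equation}\label{eq:ESC}
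|t_u-t_v|\geq c_0^n\quad\text{whenever } u,v\in\A^n \text{ are distinct and } r_u=r_v.
\end{equation}
A probability vector $p$ with positive entries determines the self-similar measure $\mu=\sum_ip_i\,f_i\mu$. The entropy and Lyapunov exponent of $p$ are $H(p)=-\sum_ip_i\log p_i$ and $\chi(p)=-\sum_ip_i\log|r_i|$. The following is a consequence of \cite[Theorem 6.6 and Lemma 1.7]{Shmerkin}.

\begin{customthm}{A}[Shmerkin]\label{thm:A}
Let $\Phi$ be exponentially separated and let $p_i\leq|r_i|$ for all $i$. Then for every $\epsilon>0$ there is $C>0$ such that $\mu(B(y,r))\le Cr^{1-\epsilon}$ for all $y\in\R$ and $r\in(0,1]$.
\end{customthm}

The exact overlaps conjecture, recently proved in \cite{KKoverlaps,OpenAI}, gives the local dimension of $\mu$ at $\mu$-almost every point with no separation hypothesis. Neither result says anything about the mass near a prescribed point being large enough. A lower bound at all points of an interval is available when $\mu$ has a continuous density, and this is the route taken for Bernoulli convolutions by Jordan, Shmerkin and Solomyak \cite{JSS}. That route is restricted to a range of typical parameters, or to special algebraic ones such as those in \cite{KKLp}.

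Our motivating example is the family of Okamoto's functions \cite{Okamoto}. Let $q\in(1,2)$, put $a=1/q$, and let $\Phi_q=\{g_0,g_1,g_2\}$, where
\[
g_0(y)=ay,\qquad g_1(y)=a-(2a-1)y,\qquad g_2(y)=ay+1-a.
\]
The graph $K_q\subset[0,1]^2$ of Okamoto's function is the attractor of the maps $(x,y)\mapsto(\frac{x+i}{3},g_i(y))$. The cases $q=3/2$ and $q=6/5$ are the nowhere differentiable functions of Bourbaki and Perkins. The box dimension of $K_q$ is
\[
s=1+\log_3(4/q-1),
\]
and its horizontal slices are the sets $\slice(y)=\{x:(x,y)\in K_q\}$. B\'ar\'any and Prokaj \cite{BP} showed that, for $q$ outside a set of Hausdorff dimension zero, every slice has dimension at most $s-1$ and Lebesgue almost every slice has dimension $s-1$. A lower bound valid for all uncountable slices was obtained by Baker and Bender \cite[Theorem 2]{BB}.

\begin{customthm}{B}[Baker and Bender]\label{thm:B}
Suppose that every horizontal slice of $K_q$ is either a single point or has the cardinality of the continuum. Then the Hausdorff dimensions of the uncountable slices are bounded below by a positive constant.
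\end{customthm}

Their constant comes from a compactness argument and is unrelated to $s$. The same gap appears in the theory of base $q$ expansions, that is, of representations $x=\sum_{j\ge1}\epsilon_jq^{-j}$ with $\epsilon_j\in\{0,1\}$. Let $N_n(x)$ be the number of words of length $n$ which begin an expansion of $x$. The average of $N_n$ is $(2/q)^n$. When $q$ is smaller than the golden ratio $G$, Feng and Sidorov \cite{FS} and Baker \cite{BakerGrowth} proved that $N_n(x)$ grows exponentially for every $x\in(0,\frac1{q-1})$, with rates smaller than $\log(2/q)$. Kempton \cite{Kempton} obtained the rate $\log(2/q)$, as an upper limit, for almost every $q$ and almost every $x$.

We close both gaps by proving a counterpart of Theorem \ref{thm:A}. Some hypothesis is needed, because at a point with a unique coding the local dimension is usually greater than $1$. We say that a nonempty compact set $I\subset\R$ is \textit{doubly covered} by $\Phi$ if for each $y\in I$ there are words $u,v$, neither a prefix of the other, with
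\[
y\in f_u(I^\circ)\cap f_v(I^\circ).
\]
By compactness this condition involves only finitely many words, and it persists under small perturbations of $\Phi$. Our main results are the following.

\begin{customthm}{1}\label{thm:1}
Let $\Phi$ be exponentially separated, let $I$ be doubly covered by $\Phi$, and let $\mu$ be the self-similar measure with weights $p$.
\begin{enumerate}[(a)]
\item We have $H(p)\geq\chi(p)$ if and only if for every $\epsilon>0$ there is $c>0$ such that
\[
\mu(B(y,r))\geq cr^{1+\epsilon}\quad\text{for all } y\in I\text{ and } r\in(0,1].
\]
\item If $p_i\leq|r_i|$ for all $i$, then for every word $u$ and every $y\in f_u(I)$,
\[
\lim_{r\to0}\frac{\log\mu(B(y,r))}{\log r}=1.
\]
\end{enumerate}
\end{customthm}

\begin{customthm}{2}\label{thm:2}
Suppose that every horizontal slice of $K_q$ is either a single point or uncountable, and that $\Phi_q$ is exponentially separated. Then every uncountable slice has Hausdorff and box dimension $s-1$.
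\end{customthm}

Let $\qKL\approx1.787$ be the Komornik--Loreti constant.

\begin{customcor}{2}\label{cor:2}
There is a set $\mathcal E$ of Hausdorff dimension zero, containing no rational number, such that the following holds for all $q\in(1,\qKL)\setminus\mathcal E$. Countably many horizontal slices of $K_q$ are single points, and all the others have Hausdorff and box dimension $s-1$. If moreover $q<G$, then $\slice(y)$ has dimension $s-1$ for every $y\in(0,1)$.
\end{customcor}

For example, every level set of Bourbaki's function at a height in $(0,1)$ has dimension $\log_3(5/3)$. For Perkins' function the value is $\log_3(7/3)$. The bound $G$ is sharp, since for $q>G$ infinitely many slices are single points \cite[Section 2.4]{BB}.

Let $\nu_q$ be the Bernoulli convolution, the law of $\sum_j\epsilon_jq^{-j}$ for independent fair digits $\epsilon_j$. Let $\hat\Phi_q=\{g_0,g_2\}$.

\begin{customthm}{3}\label{thm:3}
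Suppose that $q<G$, or that $q<\qKL$ is not an algebraic integer. Suppose also that $\hat\Phi_q$ is exponentially separated. If $x$ has more than one base $q$ expansion, then
\begin{enumerate}
\item $\lim_{n\to\infty}\frac1n\log N_n(x)=\log(2/q)$;
\item the local dimension of $\nu_q$ at $x$ exists and equals $1$;
\item $x$ has an expansion which is a normal sequence.
\end{enumerate}
\end{customthm}

The hypotheses hold for every $q\in(1,\qKL)\setminus\mathcal E$, and so for all rational $q$ in this range. They also hold for every algebraic $q<G$ which is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, by the separation estimate for algebraic parameters in \cite{Hochman}. When $q<G$, the theorem applies to every $x\in(0,\frac1{q-1})$. Separation cannot simply be omitted, as the first conclusion fails for Pisot numbers \cite{FS}. The third conclusion should be compared with the existence of expansions containing every finite word when $q<\sqrt2$ and $q^2$ is not Pisot \cite{EK,Feng}, and of simply normal expansions when $q<\qKL$ \cite{BakerFreq}.

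We do not know whether exponential separation can be weakened to the absence of exact overlaps in these results. We also leave open the question, mentioned in \cite{BB}, of whether $K_q$ has positive Hausdorff measure in its dimension.

Several ideas in the proof have earlier sources. The use of the Berry--Esseen theorem to show that a long convolution is locally uniform is due to Hochman \cite{Hochman}. Making disjoint blocks of very different lengths contribute at a common scale is a device from Varj\'u \cite{Varju} and from the variance summation method of Kittle and Kogler \cite{KKabs}. Uniform subsets are a standard tool, see \cite{Shmerkin}, and our covering condition resembles the recurrent compact sets of Moreira and Yoccoz \cite{MY}. In those works on entropy and variance, the blocks are independent because they are sampled from the measure. We must instead work among the words whose cylinders contain one prescribed point. The new step is to build product sets of such words while losing almost no mass.

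Section \ref{sec:prelim} contains the preliminaries. We prove Theorem \ref{thm:1} in Section \ref{sec:thm1}, Theorem \ref{thm:2} and Corollary \ref{cor:2} in Section \ref{sec:thm2}, and Theorem \ref{thm:3} in Section \ref{sec:thm3}.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Notation}

Balls are closed. For a word $u$ we write $|u|$ for its length and $p_u$ for the product of the weights of its letters. Two words have the same \textit{type} if each letter occurs equally often in both. They then have the same length, ratio and weight. A set of words is \textit{prefix-free} if no element is a prefix of another. Let $\rmin$ and $\rmax$ be the least and greatest of the $|r_i|$, and let $\Lambda$ be the attractor of $\Phi$. A \textit{coding} of $y$ is a sequence in $\A^\N$ all of whose prefixes $u$ satisfy $y\in f_u(\Lambda)$.

For $0<r<1$, the \textit{cut set at scale $r$} consists of the words $u$ such that $|r_u|\le r$ and no shorter prefix of $u$ has this property. It is prefix-free, its words satisfy $|r_u|\geq\rmin r$, and $\mu=\sum_up_u\,f_u\mu$ with the sum taken over it.

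If \eqref{eq:ESC} holds for $n$, then the bound $|t_u-t_v|\ge c_0^n$ also holds for distinct words of any common length less than $n$ with $r_u=r_v$. This follows by appending the same suffix to both. In particular, each iterate $\Phi^\ell=\{f_u\}_{u\in\A^\ell}$ of an exponentially separated IFS is exponentially separated.

In the rest of this section and in Section \ref{sec:thm1}, $I$ is doubly covered by $\Phi$. Then $I\subset\Lambda$ and $I^\circ\neq\emptyset$. After an affine change of coordinates we assume that $\Lambda\subset[0,1/2]$.

\subsection{Admissible exponents}

For a finite set of words $W$ and $\alpha\in\R$, put
\[
\Psi_\alpha(W)=\sum_{u\in W}p_u|r_u|^{-\alpha}.
\]
We call $\alpha$ \textit{admissible} if there is a finite set $\mathcal W$ of nonempty words with the following property. For every $y\in I$ there is a prefix-free set $W(y)\subset\mathcal W$ such that
\[
y\in f_u(I)\ \text{ for all } u\in W(y),\qquad\text{and}\qquad\Psi_\alpha(W(y))\geq1.
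\]
By compactness, finitely many words suffice in the definition of a doubly covered set. So all large $\alpha$ are admissible. Let $\alpha_*=\alpha_*(p)$ be the infimum of the admissible exponents. Every $\alpha>\alpha_*$ is admissible, and $\alpha_*\ge0$ because $\sum_{u\in W}p_u\le1$ for prefix-free $W$.

\begin{lemma}\label{lem:step}
Let $\alpha>\alpha_*$. There is $C=C(\alpha)>0$ such that for all $y\in I$ and $t\geq0$ there is a finite prefix-free set $W$ with $\Psi_\alpha(W)\geq e^{-C}$ and
\[
e^{-t-C}\leq|r_u|\leq e^{-t},\qquad B(y,e^{-t-C})\subset f_u(I)\qquad\text{for all } u\in W.
\]
Moreover, there is $c=c(\alpha)>0$ such that $\mu(B(y,r))\geq cr^\alpha$ for all $y\in I$ and $r\in(0,1]$.
\end{lemma}

\begin{proof}
Start with the empty word. As long as the current set contains a word $u$ with $|r_u|>e^{-t}$, replace $u$ by the words $uv$ with $v\in W(f_u^{-1}y)$. This does not decrease $\Psi_\alpha$. We end with a prefix-free set of words $u$ such that $y\in f_u(I)$ and $|r_u|$ is comparable to $e^{-t}$.

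By compactness there are $\delta>0$ and a finite set of words such that each $y'\in I$ satisfies $B(y',\delta)\subset f_v(I)$ for one of these words $v$. Append to each $u$ such a word for $y'=f_u^{-1}y$. The resulting set $W$ has the required properties. Finally, $f_u(\Lambda)\subset B(y,e^{-t})$ for $u\in W$, so
\[
\mu(B(y,e^{-t}))\geq\sum_{u\in W}p_u\geq e^{-C}e^{-\alpha(t+C)}.\qedhere
\]
\end{proof}

Since $I$ contains an interval and $\mu$ is finite, the last assertion of the lemma implies that $\alpha_*\geq1$. Our aim is to prove that equality holds.

\subsection{Uniform sets}

Let $\tau\geq4$ be such that $e^\tau$ is an integer. A \textit{level $k$ cell} is an interval $[je^{-k\tau},(j+1)e^{-k\tau})$ with $j\in\mathbb Z$. A finite nonempty set $E\subset\R$ is \textit{uniform from level $k$} if it lies in one level $k$ cell and there are \textit{branching numbers} $b_i\in[0,1]$, $i\geq k$, with the following property: each level $i$ cell meeting $E$ contains exactly $e^{b_i\tau}$ level $i+1$ cells meeting $E$.

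In this case $\log|E|=\tau\sum_{i\ge k}b_i$, and all level $i$ cells meeting $E$ contain equally many of its points. The intersection of $E$ with such a cell is uniform from level $i$, with the same branching numbers.

\begin{lemma}\label{lem:uniform}
Suppose that $E$ is nonempty, lies in one level $k$ cell, and has at most one point in each level $k+L$ cell. Then $E$ has a subset which is uniform from level $k$ and has at least $\tau^{-2L}|E|$ elements.
\end{lemma}

\begin{proof}
We treat the levels $i=k+L-1,\ldots,k$ in turn. Assume that the occupied level $i+1$ cells contain equally many points. Group the occupied level $i$ cells according to the integer $j$ for which the number of their occupied subcells lies in $[2^j,2^{j+1})$. Keep only the group containing the most points, and keep exactly $2^j$ occupied subcells in each of its cells. This divides the number of points by at most $2(1+\tau/\log2)\leq\tau^2$. It does not disturb the levels already treated.
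\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Let
\[
\bar\alpha=\bar\alpha(p)=\min_{i\in\A}\frac{\log p_i}{\log|r_i|},
\]
so that $p_u\leq|r_u|^{\bar\alpha}$ for every word $u$. We will deduce Theorem \ref{thm:1} from the following gap theorem.

\begin{theorem}\label{thm:gap}
If $\Phi$ is exponentially separated, then $\alpha_*\notin(1,\bar\alpha)$.
\end{theorem}

We assume that $1<\alpha_*<\bar\alpha$ and construct an admissible exponent smaller than $\alpha_*$. The steps are as follows.
\begin{enumerate}
\item Suppose that the point to be covered is a sum of many independent random variables, each spread out at small scales. At many scales this sum looks Gaussian, and there it sees the average density of $\mu$. Since $\alpha_*>1$, it can be covered exponentially more efficiently than the worst point of $I$.
\item Since $\alpha_*<\bar\alpha$, every point of $I$ is covered by exponentially many words of one type. Their translations are close together but exponentially separated. We postpone the choice between these words until we reach the scales where they differ. Words for which several choices have been postponed form a product set, which we call a packet.
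\item By nesting blocks of very different lengths, we arrange that many postponed choices are resolved simultaneously at a fixed positive proportion of all scales. The first step then gives a gain which exceeds all the losses.
\end{enumerate}

\subsection{Sums of independent random variables}

\begin{proposition}\label{prop:gain}
Suppose that $\alpha_*>1$, and let $\kappa\in(0,1]$. There are $g>0$ and $M\in\N$ such that the following holds for all large $\tau$. Let $X_1,\ldots,X_M$ be independent, finitely supported random variables such that $X=X_1+\cdots+X_M$ always lies in $I$, and
\begin{equation}\label{eq:spread}
\prod_{j=1}^M\ \sup_{x\in\R}\Pb\big(X_j\in[x,x+e^{-\tau}]\big)\leq e^{-\kappa M\tau}.
\end{equation}
Then there is a finite prefix-free set of words $W$, depending on $(X_1,\ldots,X_M)$, such that $X\in f_v(I)$ and $|r_v|\geq e^{-\tau}$ for all $v\in W$, and
\[
\E\,\Psi_{\alpha_*}(W)\geq e^{g\tau}.
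\]
\end{proposition}

\begin{proof}
Fix an integer $b\geq3^{4/\kappa}$, and put $g=(\alpha_*-1)\kappa/200$ and $\alpha=\alpha_*+g$. In this proof $c$ denotes positive constants which may depend on $\Phi$, $p$, $I$ and $\kappa$, but not on $M$ or $\tau$. We take $M\ge b$ large, and then $\tau$ large. Let $N=\lfloor\tau/\log b\rfloor$.

The values of each $X_j$ lie in a set of diameter at most $1/2$. Subtracting constants, we may assume that $X_j\in[0,1)$ and that $X$ is a constant plus $\sum_jX_j$. Let $\F_k$ be the $\sigma$-algebra generated by the $b$-adic intervals of length $b^{-k}$ containing $X_1,\ldots,X_M$. Conditionally on $\F_k$ the $X_j$ are independent.

\textit{Step 1: there are many scales with large variance.} Say that $j$ is \textit{spread at $k$} if, conditionally on $\F_k$, every union of two adjacent $b$-adic intervals of length $b^{-k-1}$ contains $X_j$ with probability at most $1-1/b$. In that case $X_j$ is at distance at least $b^{-k-1}/2$ from its conditional mean with probability at least $1/b$. Hence
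\begin{equation}\label{eq:var}
\operatorname{Var}(X_j\mid\F_k)\geq b^{-2k-3}/4.
\end{equation}

Let $\theta_1,\ldots,\theta_b$ be the conditional probabilities, given $\F_k$, of the $b$ possible intervals of length $b^{-k-1}$ for $X_j$. Always $\sum_l\sqrt{\theta_l}\leq\sqrt b$. If $j$ is not spread at $k$, then $\sum_l\sqrt{\theta_l}\leq\sqrt2+1\leq3$. Let $S$ be the number of pairs $(j,k)$ with $0\leq k<N$ such that $j$ is spread at $k$. Let $\pi_j$ be the probability, under the law of $X_j$, of the $b$-adic interval of length $b^{-N}$ which contains $X_j$. Conditioning successively on $\F_{N-1},\ldots,\F_0$ gives
\[
\E\Big[3^{-MN}b^{-S/2}\prod_j\pi_j^{-1/2}\Big]\leq1.
\]
By \eqref{eq:spread} we have $\prod_j\pi_j\leq b^{M-\kappa MN}$, and $3^{MN}\leq b^{\kappa MN/4}$ by the choice of $b$. Therefore $\E\,b^{-S/2}\leq b^{M/2-\kappa MN/4}$. For $M$ and then $\tau$ large, Markov's inequality yields
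\begin{equation}\label{eq:LD}
\Pb(S\leq\kappa MN/4)\leq b^{M/2-\kappa MN/8}\leq\tfrac12e^{-\alpha\tau}.
\end{equation}

Call $k\in[0,N)$ \textit{rich} if at least $\kappa M/8$ indices are spread at $k$. This is an $\F_k$-measurable event. If $S>\kappa MN/4$, then at least $\kappa N/8$ values of $k$ are rich. Put $m=\lceil\log M/\log b\rceil$ and $k_0=0$. Let $k_{i+1}$ be the first rich value with $k_{i+1}\geq k_i+m$, if there is one. This defines stopping times $k_1<\cdots<k_\nu$ for some random $\nu\ge0$. If $S>\kappa MN/4$, then
\[
\nu\geq\nu_0:=\frac{\kappa N}{8m}-1.
\]

\textit{Step 2: the gain at a rich scale.} We construct finite prefix-free sets $W_0,\ldots,W_\nu$. The set $W_i$ will be determined by $\F_{k_i+m}$, and its elements will satisfy $X\in f_v(I)$ and $|r_v|\geq b^{-k_i}$. Let $W_0$ consist of the empty word.

Suppose that $i<\nu$ and that $W_i$ has been constructed. Write $k=k_{i+1}$ and $R=M^{1/4}b^{-k}$, and condition on $\F_k$. Let $\bar x$ and $\sigma$ be the conditional mean and standard deviation of $X$. By \eqref{eq:var},
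\[
c\sqrt M\,b^{-k}\leq\sigma\leq\sqrt M\,b^{-k}.
\]
As $b^m\geq M$, we have $R<\sigma\leq|r_v|$ for all $v\in W_i$, provided $M$ is large. Let $W_{i+1}$ consist of the words $vz$ such that $v\in W_i$, the word $z$ is in the cut set at scale $R/|r_v|$, and $f_{vz}(I)$ contains every value of $X$ that is possible given $\F_{k+m}$. These words satisfy $|r_{vz}|\geq\rmin R\geq b^{-k}$, as required.

Fix once and for all a nondegenerate closed interval $I_0\subset I^\circ$. Given $\F_{k+m}$, the possible values of $X$ lie within $Mb^{-k-m}\leq M^{-1/4}R$ of each other. So for large $M$, the event $X\in f_{vz}(I_0)$ implies that $vz\in W_{i+1}$.

Choose a value $x_0$ of $X$, possible given $\F_k$, with $|x_0-\bar x|\leq\sigma$. Let $v\in W_i$, so that $f_v^{-1}x_0\in I$. Consider the words $z$ in the cut set at scale $R/|r_v|$ for which $f_{vz}(\Lambda)$ meets $B(x_0,\sigma)$. By Lemma \ref{lem:step}, their total weight is at least
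\[
\mu\big(B(f_v^{-1}x_0,\sigma/|r_v|)\big)\geq c\,(\sigma/|r_v|)^\alpha.
\]
For each such $z$, the interval $f_{vz}(I_0)$ lies in $B(\bar x,3\sigma)$ and has length at least $cR$. Its measure under the normal law with mean $\bar x$ and variance $\sigma^2$ is thus at least $cM^{-1/4}$. Each $X_j$ lies within $b^{-k}$ of its conditional mean. By the Berry--Esseen theorem, the conditional distribution function of $X$ differs from that of this normal law by $O(b^{-k}/\sigma)=O(M^{-1/2})$. Hence, for large $M$,
\[
\Pb\big(X\in f_{vz}(I_0)\mid\F_k\big)\geq cM^{-1/4}.
\]
Write $Z_i=\Psi_\alpha(W_i)$. Summing over $v$ and $z$, we obtain
\[
\E[Z_{i+1}\mid\F_k]\geq cM^{-1/4}R^{-\alpha}\sum_{v\in W_i}p_v(\sigma/|r_v|)^\alpha\geq cM^{(\alpha-1)/4}Z_i\geq\Gamma Z_i,
\]
where $\Gamma=M^{(\alpha_*-1)/5}$ and $M$ is large. We now regard $M$ as fixed.

\textit{Step 3: adding up the gains.} By Step 2, the expectation of $\Gamma^{-\min(i,\nu)}Z_{\min(i,\nu)}$ is nondecreasing in $i$. Hence $\E[\Gamma^{-\nu}Z_\nu]\geq1$. The words of $W_\nu$ have $|r_v|\geq b^{-N}\geq e^{-\tau}$, so $Z_\nu\leq e^{\alpha\tau}$. By \eqref{eq:LD}, the event $\nu<\nu_0$ contributes at most $1/2$ to $\E[\Gamma^{-\nu}Z_\nu]$. Since $m\log b\leq2\log M$, it follows that
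\[
\E Z_\nu\geq\tfrac12\Gamma^{\nu_0}\geq\exp\Big(\frac{(\alpha_*-1)\kappa\tau}{80}-O_M(1)\Big)\geq e^{2g\tau}
\]
for large $\tau$. Finally $\Psi_{\alpha_*}(W_\nu)\geq e^{-g\tau}Z_\nu$, so we may take $W=W_\nu$.
\end{proof}

\subsection{Packets}

In this subsection and the next, $\Phi$ is exponentially separated and $1<\alpha_*<\bar\alpha$. The order in which the constants are chosen matters, so we list them.
\begin{enumerate}
\item Put $\gamma=(\bar\alpha-\alpha_*)/3$ and $\theta=|\log\rmax|$. Fix an integer $D\geq\max\{2,\gamma,3|\log c_0|/\theta\}$ and put $\kappa=\gamma/(8D)$.
\item Let $g$ and $M$ be given by Proposition \ref{prop:gain} for this $\kappa$. Put $\delta=2^{-M}g\kappa$.
\item Fix $\alpha$ with $\alpha_*<\alpha<\alpha_*+\min\{\gamma,\delta\}$, and let $C=C(\alpha)$ be as in Lemma \ref{lem:step}.
\item Take $\tau$ large in terms of all of the above, with $e^\tau\in\N$. Cells and uniform sets refer to this $\tau$.
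\end{enumerate}

Let $L$ be a positive multiple of $D$, and put $n=L\tau/D$. We call $L$ \textit{good} if the words $u$ with $|r_u|\geq e^{-2n}$ have at most $\tau^L$ different types, and any two distinct such words of the same type satisfy $|t_u-t_v|\geq e^{-L\tau}$.

Every positive multiple of $D$ has arbitrarily large odd multiples which are good. Indeed, the words in question have length at most $2n/\theta$, so the first condition holds for all large $L$. Given a large length $N$ at which \eqref{eq:ESC} holds, choose the odd multiple $L$ so that $2n/\theta\leq N\leq3n/\theta$. Then $c_0^N\geq e^{-Dn}=e^{-L\tau}$, which gives the second condition.

Fix $y\in I$. Consider a set of words of the form
\[
P=\{v_0u_1v_1\cdots u_mv_m:\ u_1\in E_1,\ldots,u_m\in E_m\},\qquad0\leq m\leq M,
\]
where the words $v_l$ are fixed and each $E_l$ is a set of words of a single type. We call the $E_l$ the \textit{factors} of $P$. All $\omega\in P$ have the same weight and the same ratio, which we denote by $\rho$. The ratio $\rho_l$ of the prefix $v_0u_1\cdots v_{l-1}$ is also independent of $\omega$, and
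\begin{equation}\label{eq:sum}
t_\omega=\text{const}+\sum_{l=1}^m\rho_lt_{u_l}.
\end{equation}
We require the map $u\mapsto\rho_lt_u$ to be injective on $E_l$, and we identify $E_l$ with its image in $\R$. We call $P$ a \textit{level $k$ packet} if
\begin{enumerate}[(P1)]
\item $y\in f_\omega(I)$ for all $\omega\in P$;
\item $Me^{-k\tau}\leq|\rho|\leq Me^Ce^{-k\tau}$;
\item each factor is uniform from level $k$.
\end{enumerate}
For $i\geq k$, let $\beta_i(P)\in[0,M]$ be the sum over the factors of their branching numbers $b_i$.

We say that $P$ \textit{extends} to a family of disjoint packets \textit{with gain} $\Gamma$ if two conditions hold. First, the union $U$ of the family arises from $P$ by replacing each $\omega$ with the words $\omega v$, for $v$ in a finite, possibly empty, prefix-free set depending on $\omega$. Second, $\Psi_\alpha(U)\geq\Gamma\Psi_\alpha(P)$. In all the extensions below, the first $m$ factors of each new packet are the intersections of the factors of $P$ with cells. They therefore keep their branching numbers. Extensions can be composed, and their gains multiply.

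\begin{lemma}\label{lem:moves}
Let $P$ be a level $k$ packet with $m$ factors.
\begin{enumerate}[(a)]
\item For every $k'>k$, the packet $P$ extends to level $k'$ packets with $m$ factors, with gain $\tau^{-1}$.
\item If $m=M$ and $\beta_k(P)\geq2\kappa M$, then $P$ extends to level $k+1$ packets with $M$ factors, with gain $\tau^{-2}e^{g\tau}$.
\item Let $m<M$, let $L$ be good, and put $k'=k+L/D$. Then $P$ extends to level $k'$ packets with $m+1$ factors, with gain $\tau^{-4L}$. In each of them, the branching numbers of the new factor satisfy
\[
\sum_{i=k'}^{k'+L-1}b_i\geq8\kappa L,\qquad b_i=0\ \text{ for } i\geq k'+L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts use the following operation, for some $k'>k$. Partition each factor of $P$ by the level $k'$ cells. This partitions $P$ into product sets, which we call \textit{pieces}. By \eqref{eq:sum}, the translations $t_\omega$ within a piece differ by at most $Me^{-k'\tau}$.

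Let $\omega$ belong to a piece $P'$, and let $v$ be a word such that $y\in f_{\omega v}(I)$ and $|r_{\omega v}|\geq Me^Ce^{-k'\tau}$. Apply Lemma \ref{lem:step} to the point $f_{\omega v}^{-1}y$, with $t\geq0$ defined by
\[
|r_{\omega v}|e^{-t}=Me^Ce^{-k'\tau}.
\]
We obtain a prefix-free set $W$ with $\Psi_\alpha(W)\geq e^{-C}\geq\tau^{-1}$. For $z\in W$, the ratio of $\omega vz$ satisfies (P2) at level $k'$, and $B(y,Me^{-k'\tau})\subset f_{\omega vz}(I)$. Consequently $y\in f_{\omega'vz}(I)$ for \emph{every} $\omega'\in P'$. Thus $P'vz=\{\omega'vz:\omega'\in P'\}$ is a level $k'$ packet with $m$ factors.

(a) Carry out the operation in each piece, with any $\omega$ and with $v$ empty. This is allowed because $\tau\geq C$.

(b) Let $\omega$ be uniformly distributed on $P$, and let $X=f_\omega^{-1}y=(y-t_\omega)/\rho$. Then $X\in I$ by (P1). By \eqref{eq:sum}, up to an additive constant which we absorb in $X_1$, the variable $X$ is the sum of the independent variables $X_l=-\rho_lt_{u_l}/\rho$.

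Put $\tau'=\tau-C$. By (P2), multiplication by $\rho$ takes an interval of length $e^{-\tau'}$ to one meeting at most $Me^{2C}+2$ cells of level $k+1$. Each of these cells contains a proportion at most $e^{-b_k\tau}$ of a factor with branching number $b_k$. So the product in \eqref{eq:spread}, taken with $\tau'$ in place of $\tau$, is at most
\[
(Me^{2C}+2)^Me^{-2\kappa M\tau}\leq e^{-\kappa M\tau'}.
\]
Proposition \ref{prop:gain} gives prefix-free sets $V(\omega)$ whose words satisfy $y\in f_{\omega v}(I)$ and $|r_{\omega v}|\geq|\rho|e^{-\tau'}\geq Me^Ce^{-(k+1)\tau}$. Moreover, the average of $\Psi_\alpha(V(\omega))$ over $P$ is at least $e^{g\tau'}\geq\tau^{-1}e^{g\tau}$.

Take $k'=k+1$. In each piece choose $\omega$ to maximise $\Psi_\alpha(V(\omega))$, and carry out the operation for every $v\in V(\omega)$. The gain is at least $\tau^{-2}e^{g\tau}$.

(c) Put $n=L\tau/D$. In each piece $P'$ carry out the operation with $v$ empty. By (P2) we have $n-C\leq t\leq n$, so the words of $W$ satisfy $e^{-2n}\leq|r_z|\leq e^{-n+C}$. Since $L$ is good, there is a set $W'\subset W$ of words of a single type with $\Psi_\alpha(W')\geq\tau^{-L-1}$.

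The points $\rho t_z$ with $z\in W'$ are separated by at least $|\rho|e^{-L\tau}>e^{-(k'+L)\tau}$. The sets $f_z(I)$ with $z\in W'$ are translates of each other and share a point. So the points $\rho t_z$ lie in an interval of length $Me^Ce^{-k'\tau}$, which meets at most $\tau$ cells of level $k'$. Restrict to the cell containing the most points, and apply Lemma \ref{lem:uniform}. We obtain $E\subset W'$, uniform from level $k'$, with $b_i=0$ for $i\geq k'+L$ and
\[
\Psi_\alpha(E)\geq\tau^{-3L-2}\geq\tau^{-4L}.
\]
The set $\{\omega'z:\omega'\in P',\ z\in E\}$ is a level $k'$ packet with the new factor $E$.

It remains to bound $|E|$. Each term of $\Psi_\alpha(E)$ is at most $|r_z|^{\bar\alpha-\alpha}\leq e^{-2\gamma(n-C)}$. As $\tau$ is large,
\[
\tau\sum_{i\ge k'}b_i=\log|E|\geq2\gamma(n-C)-4L\log\tau\geq\gamma n=8\kappa L\tau.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

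Choose good numbers $L_0<L_1<\cdots<L_M$ such that each ratio $L_j/L_{j-1}$ is an odd integer greater than $3M/\kappa$. We have no upper bound for these ratios, and the point of the next proposition is that none is needed.

\begin{proposition}\label{prop:stack}
Let $0\leq j\leq M$, let $P$ be a level $k$ packet with $M-j$ factors, and put $\Sigma=\sum_{i=k}^{k+L_j-1}\beta_i(P)$. Then $P$ extends to level $k+L_j$ packets with $M-j$ factors, with gain
\[
\tau^{-10L_j}\exp\Big(\frac{2^{-j}g\tau}{M}\big(\Sigma+(4j-2M)\kappa L_j\big)\Big).
\]
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ we advance one level at a time. At level $i$ we use Lemma \ref{lem:moves}(b) if $\beta_i(P)\geq2\kappa M$, and Lemma \ref{lem:moves}(a) otherwise. Since $\beta_i(P)\leq M$, in both cases the gain is at least
\[
\tau^{-2}\exp\big(g\tau(\beta_i(P)-2\kappa M)/M\big).
\]
Multiplying these gains proves the claim.

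Let $j\geq1$, and write $L=L_j$ and $L'=L_{j-1}$. Divide the levels in $[k,k+L)$ into $L/L'$ consecutive intervals of length $L'$. For such an interval $T$ put $\Sigma_T=\sum_{i\in T}\beta_i(P)$. Discard the first interval. The remaining ones split into two alternating classes, each of total length $(L-L')/2$. One of the classes, which we call $\mathcal T$, satisfies
\[
\sum_{T\in\mathcal T}\Sigma_T\geq\frac{\Sigma-ML'}2.
\]
The interval preceding a member of $\mathcal T$ does not belong to $\mathcal T$.

We treat the intervals $T=[k',k'+L')$ of $\mathcal T$ in increasing order. Before treating $T$, the current packets have $M-j$ factors and level at most $k'-L'$. We do the following to each of them.
\begin{enumerate}
\item Advance to level $k'-L'/D$ by Lemma \ref{lem:moves}(a).
\item Advance to level $k'$ by Lemma \ref{lem:moves}(c) with the good number $L'$. Each resulting packet has $M-j+1$ factors, and the sum of its numbers $\beta_i$ over $i\in T$ is at least $\Sigma_T+8\kappa L'$.
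\item Advance to level $k'+L'$ by the induction hypothesis.
\end{enumerate}
At level $k'+L'$ the new factor consists of a single word, which we absorb into the fixed words. The packets again have $M-j$ factors, with their original branching numbers. The gain from $T$ is at least
\[
\tau^{-15L'}\exp\Big(\frac{2^{1-j}g\tau}{M}\big(\Sigma_T+(4j+4-2M)\kappa L'\big)\Big).
\]

After the last interval, advance to level $k+L$ by Lemma \ref{lem:moves}(a) if necessary. The total gain is at least
\[
\tau^{-10L}\exp\Big(\frac{2^{-j}g\tau}{M}\big(\Sigma-ML'+(4j+4-2M)\kappa(L-L')\big)\Big).
\]
This is at least the required gain, because $ML'+(4j+4)\kappa L'\leq9ML'\leq4\kappa L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $1<\alpha_*<\bar\alpha$, and choose the constants as above. They do not depend on $y\in I$. Apply Lemma \ref{lem:step} to $y$ with $e^{-t}=Me^Ce^{-\tau}$. This gives a prefix-free set of words with $\Psi_\alpha\geq\tau^{-1}$, each of which is a level $1$ packet without factors. Apply Proposition \ref{prop:stack} with $j=M$ to each of these packets.

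We obtain a prefix-free set $W(y)$ of nonempty words, all satisfying $y\in f_u(I)$ and $|r_u|\geq e^{-(L_M+1)\tau}$, with
\[
\Psi_\alpha(W(y))\geq\tau^{-10L_M-1}e^{2\delta\tau L_M}\geq e^{\delta\tau(L_M+1)}.
\]
The last inequality holds because $L_M\geq2$ and $\tau$ is large in terms of $\delta$. Therefore $\Psi_{\alpha-\delta}(W(y))\geq1$. Only finitely many words satisfy $|r_u|\geq e^{-(L_M+1)\tau}$, so $\alpha-\delta$ is admissible. This contradicts $\alpha-\delta<\alpha_*$.
\end{proof}

\subsection{Varying the weights}

Theorem \ref{thm:gap} leaves the possibility that $\alpha_*\geq\bar\alpha$. We exclude it for one choice of weights, and then for the others by continuity. Let $d$ be the similarity dimension of $\Phi$, and let $p^*_i=|r_i|^d$.

\begin{proposition}\label{prop:one}
Let $\Phi$ be exponentially separated. Then $d>1$, and $\alpha_*(p)=1$ whenever $p_i<|r_i|$ for all $i$.
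\end{proposition}

\begin{proof}
For the weights $p^*$, every set of two words has $\Psi_d=2$. Since finitely many pairs of words suffice in the definition of a doubly covered set, some exponent smaller than $d$ is admissible. Thus $1\leq\alpha_*(p^*)<d=\bar\alpha(p^*)$. Theorem \ref{thm:gap} gives $\alpha_*(p^*)=1$.

Let $\Delta$ be the set of positive probability vectors with $p_i<|r_i|$ for all $i$. It is convex and contains $p^*$, and $\bar\alpha>1$ on it. If $p_i\geq|r_i|^\epsilon p_i'$ for all $i$, then $\alpha_*(p)\leq\alpha_*(p')+\epsilon$. Hence $\alpha_*$ is a continuous function of $p$, as is $\bar\alpha$. By Theorem \ref{thm:gap}, the set $\Delta$ is the disjoint union of the relatively closed sets $\{\alpha_*=1\}$ and $\{\alpha_*\geq\bar\alpha\}$. The first is nonempty, so the second is empty.
\end{proof}

\begin{lemma}\label{lem:iterate}
For every $\ell\in\N$, some set $I'\supset I$ is doubly covered by $\Phi^\ell$.
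\end{lemma}

\begin{proof}
Let $L$ bound the lengths of a finite set of words which doubly covers $I$. Put $I'=\bigcup_{|v|\leq L}f_v(I)$, where the empty word is included, and let $n\geq2L$ be a multiple of $\ell$.

Let $y=f_v(y')$ with $|v|\le L$ and $y'\in I$, and let $u,u'$ be the two words covering $y'$. Prolong $vu$ by further covering words until its length lies in $[n,n+L]$. This gives $y\in f_{zz'}(I^\circ)$ with $|z|=n$ and $|z'|\leq L$. The set $f_{z'}(I^\circ)$ is open and contained in $I'$, so $y\in f_z((I')^\circ)$. Starting from $vu'$ instead gives a different word $z$ of length $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose first that $H(p)>\chi(p)$, and let $\epsilon>0$. For $u\in\A^\ell$ put
\[
p'_u=Z^{-1}\min\{p_u,|r_u|/4\},
\]
where $Z$ makes $p'$ a probability vector. By the law of large numbers, $Z\to1$ as $\ell\to\infty$. So for large $\ell$ we have $p'_u<|r_u|$ and $p_u\geq p'_u/2\geq|r_u|^\epsilon p'_u$. Apply Proposition \ref{prop:one} to $\Phi^\ell$, the set $I'$ of Lemma \ref{lem:iterate}, and the weights $p'$. It follows that $\alpha_*\leq1+\epsilon$ for $\Phi^\ell$, $I'$ and the weights $(p_u)_{u\in\A^\ell}$. The self-similar measure for these weights is $\mu$, so Lemma \ref{lem:step} gives $\mu(B(y,r))\geq cr^{1+2\epsilon}$ for all $y\in I$ and $r\in(0,1]$.

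If $H(p)=\chi(p)$, move $p$ slightly towards $p^*$ to obtain a vector $\tilde p$ with $p_i\geq|r_i|^\epsilon\tilde p_i$. The function $H-\chi$ is concave, and it is positive at $p^*$ because $d>1$. So $H(\tilde p)>\chi(\tilde p)$. Applying the previous paragraph to $\tilde p$ gives $\alpha_*\le1+2\epsilon$ for the weights $(p_u)_{u\in\A^\ell}$, and we conclude as before.

Conversely, suppose that $H(p)<\chi(p)$. The function $\vartheta\mapsto\sum_ip_i^\vartheta|r_i|^{1-\vartheta}$ takes the value $1$ at $\vartheta=1$, and its derivative there is $\chi(p)-H(p)>0$. Hence there are $\vartheta\in(0,1)$ and $\eta>0$ with $\sum_ip_i^\vartheta|r_i|^{1-\vartheta-\eta}\leq1$. It follows that the sum of $p_u^\vartheta$ over the cut set at scale $r$ is $O(r^{\vartheta-1+\eta})$. For small $r$, choose at least $c/r$ disjoint balls $B_j$ of radius $r$ with centres in $I$. Each set $f_u(\Lambda)$, for $u$ in the cut set, meets boundedly many of them. Therefore
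\[
\sum_j\mu(B_j)^\vartheta=O(r^{\vartheta-1+\eta}),
\]
which is incompatible with the bound in (a) when $\epsilon<\eta$. This proves (a).

Finally, if $p_i\leq|r_i|$ for all $i$, then $H(p)\geq\chi(p)$. Part (b) follows from (a), the inequality $\mu\geq p_u\,f_u\mu$, and Theorem \ref{thm:A}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

We first turn the results of Section \ref{sec:thm1} into a statement about codings. We then check their hypotheses for Okamoto's functions.

\subsection{Counting codings}

For a word $u$, let $[u]\subset\A^\N$ be the corresponding cylinder. Let $\mathcal N_n(y)$ be the number of words $u\in\A^n$ with $y\in f_u(\Lambda)$.

\begin{proposition}\label{prop:count}
Let $\Phi$ be exponentially separated, let $I$ be doubly covered, and put $\lambda=\sum_i|r_i|$. Suppose that $y\in f_v(I)$ for some word $v$. Then $\mathcal N_n(y)=\lambda^{n+o(n)}$. Moreover, there is a probability measure $\xi$ on the set of codings of $y$ such that
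\begin{equation}\label{eq:frostman}
\max_{u\in\A^n}\xi([u])\leq\lambda^{-n+o(n)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $d>1$ we have $\lambda>1$. Use the weights $p_i=|r_i|/\lambda$, for which $p_u=|r_u|\lambda^{-|u|}$.

Consider the words $u\in\A^n$ of a fixed type with $y\in f_u(\Lambda)$, and let $r$ be the modulus of their ratio. Their total weight is at most the mass of a ball of radius $O(r)$ about $y$. By Theorem \ref{thm:A} there are at most $O(\lambda^nr^{-\epsilon})$ of them, for any $\epsilon>0$. There are polynomially many types, and $r\geq\rmin^n$. So $\mathcal N_n(y)\leq\lambda^{n+o(n)}$. The opposite inequality will follow from \eqref{eq:frostman}.

By Proposition \ref{prop:one}, the exponent $1+1/k$ is admissible for every $k\in\N$. Let $W_k(y')$, for $y'\in I$, be the corresponding prefix-free sets, and let $\ell_k$ bound the lengths of their words. We generate a random coding of $y$, beginning with $v$. If the word produced so far is $\omega$, a \textit{step of order $k$} appends a word $u\in W_k(f_\omega^{-1}y)$, chosen with probability proportional to $p_u|r_u|^{-1-1/k}$. This probability is at most $\lambda^{-|u|}\rmin^{-|u|/k}$. For $k=1,2,\ldots$ in turn, perform $k\ell_{k+1}$ steps of order $k$. Let $\xi$ be the law of the resulting sequence.

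As the sets $W_k(y')$ are prefix-free, the first $n$ letters of the sequence determine all steps completed within them. The order of the steps tends to infinity, and the step in progress at time $n$ has length $o(n)$. Multiplying the probabilities of the completed steps gives \eqref{eq:frostman}.
\end{proof}

\subsection{The switch region}

Both $\Phi_q$ and $\hat\Phi_q$ have attractor $[0,1]$. Let $J_q=[1-a,a]$. For either system, the \textit{children} of $y\in[0,1]$ are those points $g_i^{-1}(y)$ which lie in $[0,1]$, counted once for each $i$. Descendants are defined accordingly, and a point counts as its own descendant. A point outside $J_q$ has exactly one child. Hence a point with more than one coding lies in $g_v(J_q)$ for some word $v$.

The next lemma is a variant of \cite[Proposition 4.3]{BB}.

\begin{lemma}\label{lem:switch}
Let $\Phi$ be $\Phi_q$ or $\hat\Phi_q$. If every point of $J_q$ has uncountably many codings, then $J_q$ is doubly covered by $\Phi$.
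\end{lemma}

\begin{proof}
Call a point \textit{large} if it has uncountably many codings. Every large point has a descendant with two large children. Otherwise all its codings but one would pass through one of countably many points that are not large.

A point with two large children lies in $J_q^\circ$. Indeed, at an endpoint of $J_q$ all children but one are equal to $0$ or $1$, and these points have a single coding. Thus every large point has a descendant in $J_q^\circ$. Given $y\in J_q$, take a descendant of $y$ with two large children, and apply this conclusion to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The slice $\slice(y)$ is the image of the set of $\Phi_q$-codings of $y$ under the map $\pi_3(i_1i_2\ldots)=\sum_ji_j3^{-j}$, see \cite[Proposition 2.1]{BB}. If $y\in J_q$, then $y$ has codings beginning with $0$ and with $2$. So $\slice(y)$ has at least two points, and by hypothesis it is uncountable. By Lemma \ref{lem:switch}, the interval $J_q$ is doubly covered.

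Now let $\slice(y)$ be any uncountable slice. Then $y\in g_v(J_q)$ for some word $v$, and Proposition \ref{prop:count} applies with $\lambda=4a-1=3^{s-1}$. The slice is covered by $\mathcal N_n(y)$ intervals of length $3^{-n}$, so its upper box dimension is at most $s-1$. It supports the measure $\pi_3\xi$, which by \eqref{eq:frostman} gives mass at most $3^{-n(s-1)+o(n)}$ to any interval of length $3^{-n}$. By the mass distribution principle, its Hausdorff dimension is at least $s-1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:2}}

We use two known facts about base $q$ expansions. If $q<G$, then every $x\in(0,\frac1{q-1})$ has a continuum of expansions \cite{EJK}. If $q<\qKL$, then every expansion which is the only expansion of its value is eventually periodic \cite{GS}. After replacing the digit $1$ by $2$, the expansions of $x$ are exactly the $\hat\Phi_q$-codings of $(q-1)x$. For transcendental $q$, the following lemma is due to Sidorov \cite[Theorem 2.1]{Sidorov}.

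\begin{lemma}\label{lem:dichotomy}
Suppose that $q<G$, or that $q<\qKL$ is not an algebraic integer. Then every point of $J_q$ has uncountably many $\hat\Phi_q$-codings.
\end{lemma}

\begin{proof}
Only the second case needs an argument. A point of $J_q$ corresponds to a number with at least two expansions. Suppose that it has only countably many. They form a countable compact set, so the isolated ones are dense among them. In particular at least two are isolated.

Some tail of an isolated expansion is the only expansion of its value, and so is eventually periodic. Subtracting two isolated expansions, we obtain $\sum_je_jq^{-j}=0$, where $(e_j)$ is a nonzero, eventually periodic sequence in $\{-1,0,1\}$. Multiply by $q^N(q^P-1)$, where $P$ is a period and $N$ is large. This shows that $q$ is a root of an integer polynomial with leading coefficient $\pm1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rational}
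If $q\in(1,2)$ is rational, then $\Phi_q$ is exponentially separated.
\end{lemma}

\begin{proof}
The coefficients of $\Phi_q$ are rational, so the numbers $t_u$ with $|u|=n$ have a common denominator which grows at most exponentially in $n$. It therefore suffices to show that distinct words of equal length give distinct maps.

The substitution $y=\frac12+\frac{1-a}2x$ conjugates $g_0^{-1},g_1^{-1},g_2^{-1}$ to
\[
h_0(x)=\frac{x+1}a,\qquad h_1(x)=\frac{x}{1-2a},\qquad h_2(x)=\frac{x-1}a.
\]
Since $2a\in(1,2)$ is not an integer, there is a nonarchimedean absolute value $\|\cdot\|$ on $\mathbb Q$ with $\|2a\|>1$. Then $\|a\|\geq\|2a\|=\|1-2a\|>1$. Let $U=\{x\in\mathbb Q:\|x\|\leq\|a\|^{-1}\}$.

The sets $h_0(U)$ and $h_2(U)$ lie in the discs of radius $\|a\|^{-2}$ about $1/a$ and $-1/a$. These discs are disjoint because $\|2/a\|>\|a\|^{-2}$, and all their points have absolute value $\|a\|^{-1}$. The points of $h_1(U)$ have smaller absolute value. So the three maps send $U$ to disjoint subsets of $U$. A composition of these maps therefore determines its outermost map, and hence, by induction, the whole word.
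\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
B\'ar\'any and Prokaj \cite[Section 3]{BP} proved that $\Phi_q$ is exponentially separated for all $q$ outside a set of Hausdorff dimension zero. Let $\mathcal E$ consist of those $q\in(1,2)$ for which separation fails, together with the algebraic integers in $(1,2)$. It has dimension zero, and by Lemma \ref{lem:rational} it contains no rational number.

Let $q\in(1,\qKL)\setminus\mathcal E$. If $y$ has more than one $\Phi_q$-coding, then it has a descendant in $J_q$. By Lemma \ref{lem:dichotomy} it then has uncountably many codings. The map $\pi_3$ is at most two-to-one, so every slice is a single point or uncountable, and Theorem \ref{thm:2} applies.

Distinct $\hat\Phi_q$-codings of $y$ give distinct points of $\slice(y)$. So if $\slice(y)$ is a single point, then $y/(q-1)$ has a unique base $q$ expansion. There are only countably many such $y$. When $q<G$, the only ones are $0$ and $1$.
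\end{proof}

\section{Base $q$ expansions}\label{sec:thm3}

The system $\hat\Phi_q$ is contained in $\Phi_q$, so it is exponentially separated whenever $q\notin\mathcal E$. This justifies the first remark after Theorem \ref{thm:3}.

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemmas \ref{lem:switch} and \ref{lem:dichotomy}, the interval $J_q$ is doubly covered by $\hat\Phi_q$. The point $y=(q-1)x$ has more than one coding, so it lies in $g_v(J_q)$ for some word $v$ over $\{0,2\}$. We have $N_n(x)=\mathcal N_n(y)$, and part 1 is Proposition \ref{prop:count} with $\lambda=2/q$. Up to scaling, $\nu_q$ is the self-similar measure of $\hat\Phi_q$ with weights $(\frac12,\frac12)$. Since $\frac12<\frac1q$, part 2 follows from Theorem \ref{thm:1}(b).

For part 3, let $\xi$ be the measure from Proposition \ref{prop:count}. We show that $\xi$-almost every coding is normal. Fix $\ell\in\N$, a word $z$ of length $\ell$, and $\eta>0$. Call a word of length $m\ell$ \textit{biased} if at least $(2^{-\ell}+\eta)m$ of its $m$ consecutive blocks of length $\ell$ are equal to $z$.

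For $\vartheta>0$, define weights for $\hat\Phi_q^\ell$ by giving $z$ the weight $2^{-\ell}e^\vartheta/Z$ and every other block the weight $2^{-\ell}/Z$, where $Z=1+2^{-\ell}(e^\vartheta-1)$. Take $\vartheta$ so small that all these weights are less than $q^{-\ell}$ and $\log Z\leq(2^{-\ell}+\eta/2)\vartheta$. Each biased word then has weight at least $2^{-m\ell}e^{\eta\vartheta m/2}$.

By Theorem \ref{thm:A} applied to $\hat\Phi_q^\ell$, the words of length $m\ell$ which begin a coding of $y$ have total weight at most $q^{-m\ell+o(m)}$. So the number of biased words among them is at most
\[
(2/q)^{m\ell}\,e^{-\eta\vartheta m/2+o(m)}.
\]
By \eqref{eq:frostman}, the union of their cylinders has $\xi$-measure at most $e^{-\eta\vartheta m/2+o(m)}$, which is summable in $m$.

By the Borel--Cantelli lemma, the following holds for $\xi$-almost every coding. For every $\ell$, each word of length $\ell$ has upper frequency at most $2^{-\ell}$ among the consecutive blocks of length $\ell$. As there are $2^\ell$ such words, each has frequency exactly $2^{-\ell}$. Such a coding is normal.
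\end{proof}

\end{document}
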